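# An elementary proof that the volume of a divisor is upper semicontinuous in families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao proved that, in a flat projective family in characteristic zero, the volume of a divisor on the generic fibre is the infimum of its volumes over any dense subset of the base. We give a short proof by counting leading monomials on a hyperplane section. It uses no Fujita approximation, resolution of singularities, Hodge-type inequality or convex geometry. The argument also gives a uniform error term, and it applies to geometrically reduced fibres in any characteristic.

## 1. Introduction

We write line bundles additively. Let $Y$ be a projective scheme of pure dimension $d$ over a field, and let $H$ be an ample line bundle on $Y$. For a line bundle $L$, put

$$v(L)=\limsup_{n\to\infty}\frac{d!\,h^0(nL)}{n^d}.$$

Call $L$ *pseudo-effective* if $v(qL+H)>0$ for every integer $q\ge1$. On a variety this is the usual notion, since it says that $L+H/q$ is big for every $q$. Following Jiao, set

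$$\operatorname{vol}(L)=\begin{cases}v(L)&\text{if $L$ is pseudo-effective,}\\-\infty&\text{otherwise.}\end{cases}$$

**Theorem 1** (Jiao [Ji, Theorems 1.1 and 1.2]). *Let $f\colon X\to T$ be a flat projective morphism of varieties over an algebraically closed field of characteristic zero. Let $\eta$ be the generic point of $T$, and let $D$ be a Cartier divisor on $X$. Then for every dense subset $T'\subset T$,*

$$\operatorname{vol}(D_\eta)=\inf_{t\in T'}\operatorname{vol}(D_t).$$

*If the fibres are reduced and irreducible, then $\{t\in T:\operatorname{vol}(D_t)<a\}$ is open for every $a\in\mathbb R$.*

### Previous work

Semicontinuity of cohomology gives $\operatorname{vol}(D_\eta)\le\operatorname{vol}(D_t)$, with equality outside a countable union of proper closed subsets. The difficulty is that $T'$ may lie inside this union. Pan and Shen [PS] give an $\mathbb R$-divisor whose volume jumps on a Zariski dense set. Boucksom [Bo, §4] proved upper semicontinuity for smooth Kähler families in the Euclidean topology.

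To my knowledge, Jiao's is the only previous proof of Theorem 1. It takes a Fujita approximation on a smooth model of the geometric generic fibre and spreads it out after a finite base change. It compares this with a second Fujita approximation on a closed fibre, using the orthogonality estimate of Boucksom–Demailly–Păun–Peternell [La, Theorem 11.4.21] and a Hodge-type inequality [La, Theorem 1.6.1]. A limiting argument then treats divisors that are not big.

### What is new

We replace all of these tools by one observation (Proposition 4). If $Y$ is geometrically reduced and $H$ is very ample, then

$$v(M+dH)-d!\,h^0(M)$$

*does not decrease when $M$ is replaced by $M+H$.* To bound this difference from above, we may therefore make $M$ ample, and then the Hilbert polynomial computes it. This proves the following stronger statement.

**Theorem 2.** *Let $f\colon X\to T$ be a flat projective morphism of Noetherian schemes whose fibres have pure dimension $d$. Let $L$ be a line bundle on $X$, and let $U\subset T$ be the set of points with geometrically reduced fibre.*

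*(i) There is a constant $C$ such that, for all $t\in U$,*

$$v(L_t)=\inf_{m\ge1}\left(\frac{d!\,h^0(mL_t)}{m^d}+\frac Cm\right).$$

*(ii) The functions $t\mapsto v(L_t)$ and $t\mapsto\operatorname{vol}(L_t)$ are upper semicontinuous on $U$.*

Two ideas are borrowed. Counting sections by leading exponents is the first step in the theory of Okounkov bodies [Ok, LM, KK], though we use none of the theorems of that theory. Deducing semicontinuity from a uniform error term is familiar for Hilbert–Kunz multiplicity [Tu, Sm] and for normalized volume [BL]. As in the Hilbert–Kunz setting, Frobenius is the model: the monomials in Lemma 3 imitate the standard basis of a Frobenius pushforward.

## 2. Standard facts

Apart from basic scheme theory, we use only the following.

**(A) Bertini** [Jo, Corollaire 6.11]. Let $Y\subset\mathbb P^N$ be a reduced closed subscheme of pure dimension $d$ over an algebraically closed field. If $d\ge1$, a general hyperplane section is a reduced Cartier divisor on $Y$. A general linear subspace of codimension $d$ meets $Y$ transversally in finitely many smooth points.

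**(B) Hilbert polynomials** [Kl, Ch. I, §1]. For line bundles $A,H$ on a projective scheme of dimension $d$, the function $\chi(aA+bH)$ is a polynomial in $(a,b)$ of degree at most $d$.

**(C) Flat families** [Ha, III.5.2, III.9.9, III.12.8, III.12.11], [EGA, 12.2.4]. Let $X\to T$ be flat and projective with $T$ Noetherian, and let $M$ be a line bundle on $X$. Then $h^0(M_t)$ is upper semicontinuous and $\chi(M_t)$ is locally constant. If $M$ is relatively ample, there is an $m_0$ such that $h^0(mM_t)=\chi(mM_t)$ for all $m\ge m_0$ and all $t$. The set of points with geometrically reduced fibre is open.

We also record some immediate consequences of the definitions. The numbers $h^0$ and $v$ do not change under extension of the ground field. If $B$ is globally generated and $c\ge1$ is an integer, then

$$h^0(L)\le h^0(L+B),\qquad v(L)\le v(L+B),\qquad v(cL)\le c^d\,v(L).\tag{1}$$

For the first inequality, pass to an infinite field and multiply by a section of $B$ that vanishes at no associated point. The second follows from the first. The third holds because passing to a subsequence cannot increase a limsup.

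Taking $L+B$ ample shows that $v(L)$ is finite. Also, pseudo-effectivity does not depend on $H$. Indeed, if $H'$ is ample, choose $c$ so that $cH'-H$ is globally generated. Then $v(cqL+H)\le c^d\,v(qL+H')$ by (1).

## 3. The monotonicity

In this section the ground field is algebraically closed, of any characteristic.

**Lemma 3.** *Let $E\subset\mathbb P^N$ be a reduced closed subscheme of pure dimension $e\ge0$. Let $M$ be a line bundle on $E$ and $W\subset H^0(E,M)$ a subspace. Let $n\ge1$ and $c\ge en$ be integers. Then the sections $s^ng$, with $s\in W$ and $g$ a form of degree $c$, span a space of dimension at least $n^e\dim W$.*

*Proof.* By (A), we can choose homogeneous coordinates so that $\{z_1=\dots=z_e=0\}$ meets $E$ transversally in smooth points $p_1,\dots,p_\ell$, with $z_0(p_j)\neq0$ for all $j$. The functions $x_i=z_i/z_0$, for $1\le i\le e$, are local coordinates at each $p_j$. Every component of $E$ contains some $p_j$, because it is projective of dimension $e$.

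Near each $p_j$, trivialize $\mathcal O(1)$ by $z_0$ and fix a trivialization of $M$. A nonzero section $s$ of $M$, or of $M^{\otimes n}\otimes\mathcal O(c)$, then has a power series expansion at each $p_j$. These expansions are not all zero, since $E$ is reduced. Put

$$\nu(s)=(j,\alpha),$$

where $j$ is the first index with a nonzero expansion and $x^\alpha$ is the lexicographically smallest monomial in that expansion. Thus $\nu(s)$ is the position of the first nonzero coefficient of $s$. In particular, sections with distinct values of $\nu$ are linearly independent.

By Gaussian elimination, $W$ has a basis $\{s_i\}$ with distinct values $\nu(s_i)=(j_i,\alpha_i)$. For $u\in\{0,\dots,n-1\}^e$, the expression $z_0^cx^u$ is a form of degree $c$, because $c\ge en$. We have

$$\nu(s_i^n\,z_0^cx^u)=(j_i,\;n\alpha_i+u).$$

These $n^e\dim W$ values are distinct, by uniqueness of division by $n$ with remainder. ∎

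**Proposition 4.** *Let $Y$ be a reduced projective scheme of pure dimension $d\ge1$, and let $H$ be very ample. For a line bundle $M$, put*

$$\Phi(M)=v(M+dH)-d!\,h^0(M).$$

*Then $\Phi(M-H)\le\Phi(M)$. Consequently, for every line bundle $L$ and every $m\ge1$,*

$$m^d\,v(L)\le d!\,h^0(mL)+\Phi\big(m(L+H)\big).\tag{2}$$

*Proof.* Embed $Y$ by $|H|$ and let $E$ be a general hyperplane section. By (A), it is a reduced Cartier divisor, of pure dimension $d-1$. For any line bundle $F$ on $Y$, let $W(F)$ be the image of $H^0(Y,F)\to H^0(E,F|_E)$. Then

$$\dim W(F)=h^0(F)-h^0(F-H).$$

If $s\in W(M)$ and $g$ is a form of degree $c$, then $s^ng\in W(nM+cH)$. So Lemma 3 gives

$$\dim W(nM+cH)\ge n^{d-1}\dim W(M)\qquad\text{for }c\ge(d-1)n.$$

Sum over the $n$ values $c=(d-1)n+1,\dots,dn$. The left side telescopes, and we obtain

$$h^0\big(n(M+dH)\big)\ge h^0\big(n(M+(d-1)H)\big)+n^d\big(h^0(M)-h^0(M-H)\big).$$

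Multiplying by $d!/n^d$ and taking the limsup gives $\Phi(M)\ge\Phi(M-H)$.

To prove (2), note that for large $n$ the bundles $ndH-iL$ with $0\le i<m$ are globally generated. By (1), $h^0((nm+i)L)\le h^0(n(mL+dH))$ for these $i$. Letting $n\to\infty$, and then applying the monotonicity $m$ times, we get

$$m^d\,v(L)\le v(mL+dH)=d!\,h^0(mL)+\Phi(mL)\le d!\,h^0(mL)+\Phi(mL+mH).\qquad∎$$

## 4. Proofs of the theorems

*Proof of Theorem 2.* If $d=0$, then $h^0(mL_t)$, $v(L_t)$ and $\operatorname{vol}(L_t)$ all equal the length of $X_t$, which is locally constant. So let $d\ge1$.

**(i)** For any $C$, the infimum is at most the limsup of the same sequence, which is $v(L_t)$. It therefore suffices to find $C$ such that

$$m^d\,v(L_t)\le d!\,h^0(mL_t)+Cm^{d-1}\qquad\text{for all }m\ge1,\ t\in U.\tag{3}$$

Since $T$ is Noetherian, both (3) and (ii) can be checked on a finite cover by connected affine open sets. So assume that $T$ is connected and affine. Choose a relatively very ample $H$ such that $A=L+H$ is relatively ample.

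By (B) and (C), $P(a,b)=\chi(aA_t+bH_t)$ is a polynomial of degree at most $d$, independent of $t$. Let $P_d$ be its homogeneous part of degree $d$. Since $mA_t+dH_t$ is ample, $v(mA_t+dH_t)=d!\,P_d(m,d)$. Hence

$$\Phi(mA_t)=d!\,\big(P_d(m,d)-h^0(mA_t)\big).$$

By (C), there is an $m_0$ such that $h^0(mA_t)=P(m,0)$ for all $m\ge m_0$ and all $t$. The terms in $m^d$ cancel, so in this range $\Phi(mA_t)$ is a fixed polynomial in $m$ of degree at most $d-1$. For the finitely many $m<m_0$, we have $\Phi(mA_t)\le d!\,P_d(m,d)$.

Thus there is a $C$ with $\Phi(mA_t)\le Cm^{d-1}$ for all $m\ge1$ and $t\in U$. Applying (2) to the geometric fibre over $t$ gives (3).

**(ii)** By (i) and (C), the function $t\mapsto v(L_t)$ is an infimum of upper semicontinuous functions on $U$. It is therefore upper semicontinuous. This holds for every line bundle on $X$.

To account for the value $-\infty$, we claim that for $t\in U$,

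$$L_t\text{ is pseudo-effective}\iff v(qL_t+2H_t)\ge1\ \text{ for all }q\ge1.\tag{4}$$

The implication $\Leftarrow$ follows from the definition, using the ample bundle $2H_t$.

For $\Rightarrow$, fix $q$ and work on the geometric fibre, embedded by $H_t$. Some positive multiple $r(qL_t+H_t)$ has a nonzero section $s$. The fibre is reduced, so $s$ is nonzero on some component $Z$. Since $\dim Z=d$, there are $d+1$ homogeneous coordinates that are algebraically independent on the cone over $Z$. The products of $s^n$ with the monomials of degree $nr$ in these coordinates are linearly independent. Hence

$$h^0\big(nr(qL_t+2H_t)\big)\ge\binom{nr+d}{d}\ge\frac{(nr)^d}{d!}$$

for all $n\ge1$, which proves (4).

For $a\in\mathbb R$, it follows that

$$\{t\in U:\operatorname{vol}(L_t)\ge a\}=\{t\in U:v(L_t)\ge a\}\cap\bigcap_{q\ge1}\{t\in U:v(qL_t+2H_t)\ge1\}.$$

This is an intersection of closed subsets of $U$, so it is closed. ∎

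*Proof of Theorem 1.* Since $f$ is flat and projective, it is surjective and its fibres have pure dimension $d=\dim X-\dim T$ [Ha, III.9.6]. The generic fibre is integral, hence geometrically reduced in characteristic zero. So the set $U$ of Theorem 2 is an open neighbourhood of $\eta$.

By (C), $v(M_\eta)\le v(M_t)$ for every line bundle $M$ on $X$ and every $t\in T$. Applying this to $D$ and to all $qD+H$, with $H$ relatively ample, gives

$$\operatorname{vol}(D_\eta)\le\operatorname{vol}(D_t)\qquad\text{for all }t\in T.$$

Conversely, let $a$ be any real number greater than $\operatorname{vol}(D_\eta)$. By Theorem 2(ii), the set $\{t\in U:\operatorname{vol}(D_t)<a\}$ is open. It contains $\eta$, so it meets the dense set $T'$. Hence $\inf_{t\in T'}\operatorname{vol}(D_t)<a$. This proves the equality, including when $\operatorname{vol}(D_\eta)=-\infty$.

If all fibres are reduced, then $U=T$, and the last assertion is Theorem 2(ii). Irreducibility is not needed. ∎

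## 5. Remarks

1. The same proof gives Theorem 1 with $v$ in place of $\operatorname{vol}$, which is the more common convention for the volume. In that case (4) can be omitted.

2. The order $1/m$ in Theorem 2(i) is optimal. For an ample $L$ on a smooth curve of genus $g\ge2$, we have $h^0(mL)/m=v(L)-(g-1)/m$ for large $m$.

3. Theorem 1 allows fibres that are not varieties, while [Ji] defines the volume only on varieties. We have used the same formulas on all fibres. One cannot instead require pseudo-effectivity on every component, because the statement would then be false. For example, let $D$ be the exceptional curve of the blow-up of a point of $\mathbb P^1\times\mathbb A^1$, viewed over $\mathbb A^1$. Then $D_\eta=0$, but $D$ has degree $-1$ on a component of the special fibre.
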